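\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{The Many-User Capacity of\\ the Symmetric Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the per-user capacity of the $K$-user symmetric Gaussian interference channel (GIC) with cross-channel coefficient $g$ and signal-to-noise ratio (SNR) $P$. For every real $g$ and every $P$ with $g^2P\ge4$, we prove that its limit as $K\to\infty$ is exactly
\[
\min\Big\{\tfrac12\log(g^2P),\ \min_{a,b\in\ZZ,\ a\ge1}\log\big(a^2+(a+bg)^2P\big)\Big\}.
\]
No set of coefficients is excluded, and the constant $4$ cannot be lowered. The converse consists of two new upper bounds with explicit error terms at finite $K$. One is obtained from a digit expansion of the codewords, and the other from an entropy inequality along a Brownian bridge. For real $g$ with $g^2P<4$ we determine the limit within $0.087$ bit. For complex $g$ we determine it within one bit, and exactly on an open set of parameters. We also show that a rational coefficient $g=p/q$ in lowest terms with $|p|\ge2$ affords $(2+o(1))K\log|p|/\log K$ degrees of freedom (DoF).
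\end{abstract}

\section{Introduction}

Interference alignment gives the $K$-user GIC $K/2$ DoF for almost all constant channel coefficients \cite{Mot14,Wu15}, but not for rational ones \cite{Etk09}. These are statements about the limit of infinite SNR. They leave open how much rate alignment can deliver at a given SNR, and whether its sensitivity to the coefficients is then a property of the channel or only of the known codes. We address both questions for the symmetric GIC with many users.

\subsection{Prior Works}

The two-user bounds of \cite{Kra04,Etk08} apply to any $K$, and were extended to more users in \cite{Ann09,Tun11}. Our starting point is the work of Nam \cite{Nam15}, who derived closed-form genie-aided bounds for every $K$ and analyzed them for large $K$ \cite[Props.~1--3, Thm.~7]{Nam15}. At fixed $P$, they bound the limiting per-user capacity by
\begin{equation}\label{eq:nam}
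\begin{cases}
\log\big(1+|1-g|^2(1+|g|^2)P\big), & |g|\le1,\\
\log\big(1+|1-g|^2P\big), & |g|>1.
\end{cases}
\end{equation}
This improves on the two-user bounds near $g=1$. The existence of a matching lower bound was left open there.

Lattice codes attain the capacity under very strong interference \cite{Sri08}. Using compute-and-forward \cite{Naz11}, Ordentlich, Erez and Nazer \cite{Ord14} came within a gap of order $\log K$ of the two-user bounds, outside an outage set of real coefficients. Their rates, like those of \cite{Ord11}, drop near rationals with small numerator and denominator, and they suggested that the capacity does so as well. The two-user bounds and \eqref{eq:nam} cannot detect such drops away from $g=1$. The known converse that is sensitive to rationality is that of Etkin and Ordentlich \cite{Etk09}; see also \cite{Wu15,Sto16}. It concerns DoF, and since it averages over triples of users, it is linear in $K$. Joint decoding of users who share a linear code was analyzed in \cite{Ord11} and, in much greater generality, in \cite{Lim19,Pas21}.

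\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is the formula in the abstract. It replaces \eqref{eq:nam} by the exact limit for all real $g$ with $g^2P\ge4$. The single choice $(a,b)=(1,-1)$ already removes the factor $1+|g|^2$ from \eqref{eq:nam}. The other choices show that the capacity drops at every rational coefficient. The first term of the formula is smaller than the two-user bounds, so one lattice code is optimal also away from the rationals.

The new part is the converse. It uses the fact that a sum of many codewords nearly hides any integer multiple of one more codeword. This rests on entropy inequalities for sums that go back to Kaimanovich and Vershik \cite{Kai83} and to Ruzsa; see \cite{Kon14}. We also use F\"ollmer's bridge, which served to prove entropy inequalities in \cite{Leh13,Eld20}. A different comparison of $h(T+V)$ with its Gaussian counterpart was applied to the two-user GIC in \cite{Pol16}. Our lower bound follows the joint decoding approach of \cite{Ord11,Lim19,Pas21}. We prove it in full because a refined form is needed to show that the threshold $4$ is sharp.

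\subsection{The Organization of the Paper}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:bounds} gives the bounds for finite $K$. Section~\ref{sec:large} derives the large-$K$ capacity and its consequences, and Section~\ref{sec:complex} treats arbitrary complex coefficients. Section~\ref{sec:con} lists what remains open.

\emph{Notations}: Logarithms are natural unless a value is given in bits. The symbol $W_\tau$ denotes a $\mathcal{CN}(0,\tau I_n)$ vector independent of everything else.

\section{Channel Model}\label{sec:model}

Receiver $k\in\{1,\dots,K\}$ observes
\[
Y_k=X_k+g\sum_{i\ne k}X_i+Z_k,
\]
where $g\in\CC\setminus\{0\}$, the noise is i.i.d.\ $\mathcal{CN}(0,1)$, and codewords satisfy $\|X_k^n\|^2\le nP$. Let $C_K$ be the sum capacity divided by $K$. Removing a user does not hurt the others, so $C_K$ is nonincreasing and $C_\infty=\lim_{K\to\infty}C_K$ exists. For real $g$, the capacity of the real-valued model is half of that considered here. Put
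\[
\theta=1/g,\qquad D=|g|^2P,\qquad \delta=\min_{c\in\ZZ}|\theta-c|,
\]
\begin{equation}\label{eq:s}
s=\min_{a,b\in\ZZ,\ a\ge1}\big(a^2+|a+bg|^2P\big),\qquad
R^*=\min\big\{\log s,\ \tfrac12\log D\big\}.
\end{equation}
Thus $D$ is the interference-to-noise ratio, and $|a+bg|^2P=|a\theta+b|^2D$.

For the upper bounds, fix a code of length $n$ whose rates have average $R$. Let $\Pi$ be a uniformly random permutation of the users, and let $V_k$ be $gX^n_{\Pi(k)}$ minus its mean given $\Pi$. Given $\Pi$, the $V_k$ are independent and finitely supported, with $\EE\|V_k\|^2\le nD$. Write $\hh(\cdot)=\frac1nh(\cdot\,|\Pi)$, and define $\II$ from mutual information in the same way. These quantities do not change when the $V_k$ are relabeled.

Let $V,V'$ denote two of the $V_k$, and let $T_m$ denote the sum of $m$ others. For $\alpha\in\CC$, $0\le m<K$ and $\tau>0$, define
\[
f(\alpha,m,\tau)=\II(V;\alpha V+T_m+W_\tau)=\hh(\alpha V+T_m+W_\tau)-\hh(T_m+W_\tau).
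\]
By Fano's inequality,
\begin{equation}\label{eq:fano}
R\le f(\theta,K-1,1)+\epsilon_n .
\end{equation}
We omit $\epsilon_n\to0$ from now on, since the final bounds do not depend on $n$.

\section{Bounds for the $K$-User Channel}\label{sec:bounds}

For independent $A,B,C$, the data processing inequality $I(A;A+B+C)\le I(A;A+C)$ reads
\begin{equation}\label{eq:sub}
h(A+B+C)-h(B+C)\le h(A+C)-h(C).
\end{equation}
It leads to the following properties of $f$.

\begin{lem}\label{lem:f}
Let $\sigma>0$ and $L=\log(1+mD/\sigma)$.
\begin{enumerate}
\item[(a)] $f$ is nonincreasing in $m$ and in $\tau$. Moreover, $f(\alpha,0,\tau)$ is a nondecreasing function of $|\alpha|$ and is at most $\log(1+|\alpha|^2D/\tau)$.
\item[(b)] $f(\alpha+\alpha',m+m',\tau+\tau')\le f(\alpha,m,\tau)+f(\alpha',m',\tau')$ if $m+m'<K$.
\item[(c)] $f(\alpha,m,\tau)\le f(\alpha,m,\tau+\sigma)+\sigma/\tau$.
\item[(d)] $f(c,m,\sigma)\le c^2L/m$ for integers $c\ge1$ and $1\le m<K$.
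\item[(e)] $f(c,m,\sigma)\le3|c|(1+L)/\sqrt m$ for integers $|c|\le\sqrt m$ and $1\le m<K/2$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:f}.
\end{IEEEproof}

In the rest of this section, $K\ge3$ and $m=\lfloor(K-1)/2\rfloor$.

\subsection{Rational-Approximation Bound}

\begin{thm}\label{thm:rat}
Let $a\ge1$ and $b$ be integers, and write $-b=ca+r$ with $c\in\ZZ$ and $0\le r<a$. Suppose that $|c|\le\sqrt m$. For every complex $g$, every $\sigma>0$ and every integer $1\le J\le m$,
\begin{equation}\label{eq:rat}
C_K\le\log\big(a^2+|a+bg|^2P\big)+\frac1J\log\Big(1+\frac D\sigma\Big)+\frac{a^{2J-2}L}{m}+\frac{3|c|(1+L)}{\sqrt m}+2\sigma,
\end{equation}
where $L=\log(1+mD/\sigma)$. If $r=0$, the second and third terms may be omitted.
\end{thm}

\begin{IEEEproof}
Write $\theta=c+r/a+(\theta+b/a)$. By \eqref{eq:fano} and Lemma~\ref{lem:f}(a)--(c),
\begin{align*}
R&\le f(\theta,2m,1+2\sigma)+2\sigma\\
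&\le f(c,m,\sigma)+f(r/a,m,\sigma)+\log\big(1+|\theta+b/a|^2D\big)+2\sigma .
\end{align*}
Lemma~\ref{lem:f}(e) bounds the first term. The second vanishes if $r=0$. For $r\ge1$ it suffices to prove
\begin{equation}\label{eq:digit}
f(r/a,m,\sigma)\le\log a^2+\frac1J\log\Big(1+\frac D\sigma\Big)+\frac{a^{2J-2}L}{m}.
\end{equation}

Take $J$ users outside $T_m$, relabel them $V_0,\dots,V_{J-1}$, and use them as digits in base $a$:
\[
U=\sum_{j=0}^{J-1}ra^{j-1}V_j+W_\sigma .
\]
Since $r^2\le a^2-1$, the sum has power at most $a^{2J-2}D$. Hence
\begin{equation}\label{eq:digit2}
\II(V_0,\dots,V_{J-1};U)\le J\log a^2+\log(1+D/\sigma).
\end{equation}
Given $V_0,\dots,V_{j-1}$, we can subtract them from $U$ and divide by $a^j$. This leaves $\frac raV_j+A_j$ with $A_j=\sum_{i>j}ra^{i-j-1}V_i$, plus noise of variance at most $\sigma$. Adding $T_m$ and more noise gives
\begin{align*}
\II(V_j;U|V_0,\dots,V_{j-1})&\ge\hh\big(\tfrac raV_j+A_j+T_m+W_\sigma\big)-\hh(A_j+T_m+W_\sigma)\\
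&\ge f(r/a,m,\sigma)-\big[\hh(A_j+T_m+W_\sigma)-\hh(T_m+W_\sigma)\big].
\end{align*}
The coefficients in $A_j$ are positive integers. By \eqref{eq:sub} and Lemma~\ref{lem:f}(d), the bracket is at most
\[
\sum_{k=0}^{J-2}f(ra^k,m,\sigma)\le\frac{a^{2J-2}L}{m}.
\]
Summing over $j$ and comparing with \eqref{eq:digit2} proves \eqref{eq:digit}.
\end{IEEEproof}

\begin{rem}
Near $g=1$ a shorter bound is available. Splitting $\theta=(\theta-1)+1$ and using Lemma~\ref{lem:f}(a), (b) and (d), we get for $0<\sigma<1$
\begin{equation}\label{eq:near1}
C_K\le\log\Big(1+\frac{|1-g|^2P}{1-\sigma}\Big)+\frac1{K-1}\log\Big(1+\frac{(K-1)D}{\sigma}\Big).
\end{equation}
\end{rem}

\subsection{Brownian-Bridge Bound}

A two-user argument gives bounds of the form $\frac12\log(1+D+\cdots)$. To reach $\frac12\log D$, we follow a codeword along a Brownian bridge from the origin.

\begin{lem}\label{lem:bridge}
Let $T$ and $V$ be independent, finitely supported random vectors in $\CC^n$, and let $D>0$. For $0<\beta<1$, put $B_\beta=\beta V+W_{D\beta(1-\beta)}$. Let $n\Delta(\beta)$ be the relative entropy of $B_\beta$ with respect to $\mathcal{CN}(0,D\beta I_n)$. Then
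\begin{enumerate}
\item[(a)] $h(T+B_\beta)+n\Delta(\beta)$ is nondecreasing in $\beta$;
\item[(b)] $h(T+B_\beta)\le h(T+W_{2D\beta})+n\Delta(\beta)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:bridge}.
\end{IEEEproof}

Assume that $\sqrt m\ge|\theta|+1$, and define
\[
\kappa=\frac{3(|\theta|+1)\big(1+\log(1+m^2D)\big)}{\sqrt m}+\frac1m .
\]
Lemma~\ref{lem:f}(b), (c) and (e), with $\sigma=1/m$, show that $f$ is almost periodic in the following sense. For integers $|c|\le|\theta|+1$ and $0\le j\le m$,
\begin{equation}\label{eq:per}
f(\alpha+c,j+m,1)\le f(\alpha,j,1)+\kappa .
\end{equation}
Let $\zeta$ be $\theta$ minus a nearest integer, so that $|\zeta|=\delta$. Then \eqref{eq:fano} and \eqref{eq:per} give
\begin{equation}\label{eq:red}
R\le f(\zeta,m,1)+\kappa\le f(\zeta,0,1)+\kappa\le\log(1+\delta^2D)+\kappa .
\end{equation}

\begin{thm}\label{thm:sqrt}
Let $D\ge4$ and $\sqrt m\ge|\theta|+1$. If $g$ is real, or if $g$ is complex with $\delta^2\le2/27$, then
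\[
C_K\le\tfrac12\log D+\tfrac32\kappa .
\]
\end{thm}

\begin{IEEEproof}
Since $D\ge4$, the equation $D\beta(1-\beta)=1$ has real roots $\alpha_0\le\frac12\le\beta_0=1-\alpha_0$. They satisfy $1+\alpha_0^2D=1/\beta_0$ and $1+\beta_0^2D=D\beta_0$. We apply Lemma~\ref{lem:bridge} given $\Pi$, and from now on $\Delta$ denotes the average over $\Pi$.

At $\beta_0$ the bridge is $B_{\beta_0}=\beta_0V+W_1$. By \eqref{eq:per} with $c=1$,
\[
f(\beta_0,m,1)\le f(-\alpha_0,0,1)+\kappa\le-\log\beta_0+\kappa .
\]
Next, $\EE\|B_{\beta_0}\|^2\le nD\beta_0$, and $\delta\le\frac12\le\beta_0$ under either hypothesis. So \eqref{eq:red} and Lemma~\ref{lem:f}(a) give
\[
\Delta(\beta_0)\le\log(D\beta_0)-f(\beta_0,0,1)\le\log(D\beta_0)-R+\kappa .
\]
Adding these two bounds and using Lemma~\ref{lem:bridge}(a), we obtain for all $0<\beta\le\beta_0$
\begin{equation}\label{eq:key}
\hh(T_m+B_\beta)+\Delta(\beta)-\hh(T_m+W_1)\le\log D-R+2\kappa .
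\end{equation}
The theorem follows whenever the left side is at least $R-\kappa$ for some such $\beta$.

\emph{Real $g$.} If $\delta\le\alpha_0$, then \eqref{eq:red} gives $R-\kappa\le\log(1/\beta_0)\le\log2\le\frac12\log D$. Otherwise $\beta=\theta-\lfloor\theta\rfloor$ lies in $(\alpha_0,\beta_0)$, so the noise in $B_\beta$ has variance at least $1$. The left side of \eqref{eq:key} is then at least $f(\beta,m,1)$. This is at least $R-\kappa$ by \eqref{eq:fano} and \eqref{eq:per}.

\emph{Complex $g$ with $\delta^2\le2/27$.} If $\delta^2D\le2$, then $1+\delta^2D\le\min\{3,1+2D/27\}\le\sqrt D$, and \eqref{eq:red} suffices. Otherwise $D>27$, so that $\beta=2/3$ is less than $\beta_0$. Let $B'=\zeta V'+W_{\delta^2D/2}$. This is the bridge of Lemma~\ref{lem:bridge} at time $\beta$ for the vector $(\zeta/\beta)V'$ and the parameter $\delta^2D/\beta^2$. Relative entropy is invariant under scaling, so its average for this bridge is again $\Delta(\beta)$. Lemma~\ref{lem:bridge}(b), with $T=T_m+\beta V$, gives the second step in
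\begin{align*}
\hh(\zeta V'+T_m+W_1)&\le\hh(T_m+\beta V+B')\\
&\le\hh(T_m+\beta V+W_{3\delta^2D})+\Delta(\beta)\\
&\le\hh(T_m+B_\beta)+\Delta(\beta).
\end{align*}
The first step uses $\delta^2D/2\ge1$, and the last uses $3\delta^2D\le2D/9=D\beta(1-\beta)$. Thus the left side of \eqref{eq:key} is at least $f(\zeta,m,1)\ge R-\kappa$.
\end{IEEEproof}

\subsection{Lattice Lower Bound}

\begin{thm}\label{thm:ach}
For all $K$, $P$ and complex $g$, we have $C_K\ge R^*$. If $g=2$ and $0<D<4$, then $\inf_KC_K>R^*$.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\section{Large $K$ Regime}\label{sec:large}

\subsection{Exact Capacity}

\begin{thm}\label{thm:main}
Let $R^*$ and $s$ be as in \eqref{eq:s}.
\begin{enumerate}
\item[(a)] For every real $g$ and every $P$ with $g^2P\ge4$,
\[
C_\infty=R^*=\min\Big\{\tfrac12\log(g^2P),\ \min_{a,b\in\ZZ,\ a\ge1}\log\big(a^2+(a+bg)^2P\big)\Big\}.
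\]
\item[(b)] The constant $4$ is optimal: for $g=2$, the equality $C_\infty=R^*$ fails at every $0<D<4$.
\item[(c)] For every complex $g$, we have $C_\infty\le\log s$. The equality $C_\infty=R^*$ holds if $s^2\le D$, and also if $D\ge4$ and $\delta^2\le2/27$.
\item[(d)] For real $g$ and $D<4$,
\[
\tfrac D4\log(1+4\delta^2)\le C_\infty\le\log(1+\delta^2D),
\]
and the two sides differ by less than $0.087$ bit.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
In \eqref{eq:rat}, let $K\to\infty$, then $J\to\infty$, then $\sigma\to0$. This gives $C_\infty\le\log s$. Since $\kappa\to0$, parts (a)--(c) now follow from Theorems~\ref{thm:sqrt} and~\ref{thm:ach}.

The upper bound in (d) is the case $a=1$. At $D=4$ we have $s=1+4\delta^2\le2$, so the rate $\log(1+4\delta^2)$ is achievable. Using this code for a fraction $t=D/4$ of the time gives the lower bound. The gap $\log(1+tx)-t\log(1+x)$ is nondecreasing in $x=4\delta^2\le1$. In bits it is therefore at most $\max_{0\le t\le1}(\log_2(1+t)-t)<0.087$.
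\end{IEEEproof}

\begin{rem}
If $(1+|1-g|^2P)^2\le|g|^2P$, then $s^2\le D$. If moreover the pair $(1,-1)$ attains the minimum in \eqref{eq:s}, as it does near $g=1$, then $C_\infty=\log(1+|1-g|^2P)$. This supplies the matching lower bound asked for in \cite{Nam15}, and it shows that the factor $1+|g|^2$ in \eqref{eq:nam} is not needed.
\end{rem}

\subsection{Rational Coefficients}

Let $\mathrm{DoF}_K=\limsup_{P\to\infty}KC_K/\log P$.

\begin{corol}\label{cor:rat}
Let $g=p/q\ne0$ be in lowest terms.
\begin{enumerate}
\item[(a)] $C_\infty=2\log|p|$ for all $P\ge p^2q^2$.
\item[(b)] As $K\to\infty$, we have $\mathrm{DoF}_K=O(\sqrt K)$ if $|p|=1$, and otherwise
\[
\mathrm{DoF}_K=(2+o(1))\,\frac{K\log|p|}{\log K}.
\]
\end{enumerate}
\end{corol}

\begin{IEEEproof}
(a) If $a+bg=0$, then $p$ divides $a$. Otherwise $|a+bg|^2P\ge P/q^2\ge p^2$. Hence $s=p^2$ and $s^2\le D$, and Theorem~\ref{thm:main}(c) applies.

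(b) Take $a=|p|$ and $b=-a/g$ in Theorem~\ref{thm:rat}. If $a=1$, then $r=0$ and $\mathrm{DoF}_K/K\le3|c|/\sqrt m$. If $a\ge2$, then
\[
\frac{\mathrm{DoF}_K}{K}\le\frac1J+\frac{a^{2J-2}}m+\frac{3|c|}{\sqrt m}.
\]
The largest $J$ with $a^{2J-2}\le m/\log^2m$ gives the upper bound.

For the lower bound we use a multilevel constellation, as in \cite{Jaf10,Etk09}. Let $M=a\lceil\sqrt K\log K\rceil$. On each of the two real components, user $k$ sends $\sum_{j=1}^JM^jd_{k,j}$, with independent digits uniform on $\{0,\dots,a-1\}$. The power is at most $2M^{2J+2}$. On each component,
\[
qY_1=\sum_{j=1}^JM^je_j+qZ_1,\qquad e_j=qd_{1,j}+p\sum_{k\ne1}d_{k,j}.
\]
Subtract the mean of $\sum_{i<j}M^ie_i$ and divide by $M^j$. The result is $e_j$, plus a multiple of $a$, plus a zero-mean error of variance $O(K/M^2)$, uniformly in $j$ and $J$. Rounding and reducing modulo $a$ yields $qd_{1,j}\bmod a$, and hence $d_{1,j}$, with error probability $O(1/\log^2K)$. By Fano's inequality and the independence of the digits, treating interference as noise achieves $2J(1-o(1))\log a$ per user. Letting $J\to\infty$ gives $\mathrm{DoF}_K/K\ge(1-o(1))\log a/\log M$, as claimed.
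\end{IEEEproof}

\subsection{Numerical Results}

The table compares $C_\infty$ with \eqref{eq:nam} and with the two-user bound $\frac12\log(1+P+|g|^2P)$ for $|g|\ge1$. All values are in bits per complex channel use.
\begin{center}
\begin{tabular}{cc|ccc}
$g$ & $P$ & bound \eqref{eq:nam} & two-user bound & $C_\infty$\\\hline
$2$ & $3$ & $2.00$ & $2.00$ & $1.79$\\
$\sqrt2$ & $10^4$ & $10.75$ & $7.44$ & $6.64$\\
$3/2$ & $10^4$ & $11.29$ & $7.49$ & $3.17$
\end{tabular}
\end{center}
For $K=10^5$, $g^2=0.9$, $g>0$ and $P=5$, the upper bound reported in \cite{Nam15} is $0.0186$ bit per real dimension. Theorem~\ref{thm:ach} and \eqref{eq:near1} with $\sigma=10^{-3}$ place the capacity between $0.0094$ and $0.0096$ bit per real dimension.

\section{Arbitrary Complex Coefficients}\label{sec:complex}

The equality $C_\infty=R^*$ does not extend to all complex $g$, because the phase can separate signal from interference \cite{Cad08}. Let $y=\operatorname{Im}\theta$. If all $gX_k$ are real Gaussian, the imaginary part of $Y_k$ is free of interference. So the rate $R^\circ=\frac12\log(1+2y^2D)$ is achievable for every $K$.

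\begin{thm}\label{thm:complex}
For every complex $g$ and every $P$,
\[
\max\{R^*,R^\circ\}\le C_\infty\le\max\{R^*,R^\circ\}+\log2 .
\]
\end{thm}

\begin{IEEEproof}
By Theorem~\ref{thm:main}(c) we may assume $R^*=\frac12\log D$. Let $\ell=\max\{1,\lceil\delta\rceil\}$. Adding $\ell V'$ and then using \eqref{eq:sub}, we get
\begin{align*}
f(\zeta,m,1)&\le\hh(\zeta V+\ell V'+T_m+W_1)-\hh(T_m+W_1)\\
&\le f(\ell,m,1)+\hh(\zeta V+\ell V'+W_1)-\hh(\ell V'+W_1)\\
&\le f(\ell,m,1)+\log\big(1+(\delta^2+\ell^2)D\big)-f(\ell,0,1).
\end{align*}
By \eqref{eq:red}, both $f(\zeta,m,1)$ and $f(\ell,0,1)$ are at least $R-\kappa$. By Lemma~\ref{lem:f}(d), $f(\ell,m,1)\to0$ uniformly over codes. Hence
\[
C_\infty\le\tfrac12\log\big(1+(\delta^2+\ell^2)D\big).
\]
If $\ell=1$, the argument of the logarithm is at most $3\max\{D,1\}$. If $\ell\ge2$, then $\delta>1$, $\ell<2\delta$ and $y^2\ge\delta^2-\frac14\ge\frac34\delta^2$. The argument is then at most $1+8y^2D\le4(1+2y^2D)$.
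\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We have found the many-user capacity of the symmetric GIC for every real coefficient once the interference-to-noise ratio is at least $4$. Below that threshold the same formula can fail, and when $s^2>D$ we determine the capacity only within $0.087$ bit. For complex coefficients outside Theorem~\ref{thm:main}(c), a gap of up to one bit remains. Our error terms are useful only for large $K$, and for $a\ge2$ they decay slowly. Corollary~\ref{cor:rat} shows that a term of order $\log P/\log K$ cannot be avoided there. The capacity for small $K$ remains open.

\appendices

\section{Proof of Lemma~\ref{lem:f}}\label{app:f}

Part (a) follows from data processing, the rotational invariance of $W_\tau$, and the Gaussian maximum-entropy bound.

For (b), form the two observations $\alpha V+T_m+W_\tau$ and $\alpha'V+T'_{m'}+W'_{\tau'}$ from disjoint sets of users and independent noises. They are conditionally independent given $V$ and $\Pi$. So their joint information about $V$ is at most the sum of the separate informations, and the same holds for their sum.

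For (c), adding noise does not decrease $\hh(\alpha V+T_m+W_\tau)$. By \eqref{eq:sub}, it increases $\hh(T_m+W_\tau)$ by at most $\log(1+\sigma/\tau)\le\sigma/\tau$.

For (d), part (a) and telescoping give
\[
(k+1)f(1,k,\tau)\le\sum_{j=0}^kf(1,j,\tau)=\hh(T_{k+1}+W_\tau)-\hh(W_\tau)\le\log\Big(1+\frac{(k+1)D}\tau\Big).
\]
Take $k=\lfloor m/c\rfloor$ and $\tau=\sigma/c$. Since $k+1\ge m/c$ and $x^{-1}\log(1+xD/\tau)$ decreases in $x$, we get $f(1,k,\sigma/c)\le cL/m$. By (a) and (b), $f(c,m,\sigma)\le cf(1,k,\sigma/c)$.

Part (e) is trivial for $c=0$ and follows from (d) for $c>0$. Let $c<0$, $m'=\lceil|c|\sqrt m\rceil\le m$ and $\sigma'=\sigma m'/m$. Form $S=T_m+W_\sigma$ and $S'=T'_{m'}+W'_{\sigma'}$ from disjoint sets of users and independent noises. Since $S+cV=(S+S')-(S'-cV)$,
\[
\hh(S+S')+\hh(S'-cV)\ge\hh(S+cV,\,S+S')\ge\hh(S+cV)+\hh(S').
\]
Rearranging gives
\[
f(c,m,\sigma)\le\big[\hh(S+S')-\hh(S)\big]+f(|c|,m',\sigma').
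\]
By \eqref{eq:sub} and (d), the bracket is at most $m'L/m+\log(1+m'/m)\le2|c|(1+L)/\sqrt m$. By (d), the last term is at most $c^2L/m'\le|c|L/\sqrt m$.

\section{Proof of Lemma~\ref{lem:bridge}}\label{app:bridge}

Identify $\CC^n$ with $\mathbb R^{2n}$. Put $d=D/2$ and $\tau=d\beta(1-\beta)$, and write $B=B_\beta=\beta V+\sqrt\tau\,G$ with $G$ standard Gaussian. All vectors whose entropy appears below are finite Gaussian mixtures, so we may differentiate under the integral sign.

For a vector $U$ with density $p_U$, let $\rho_U=-\nabla\log p_U(U)$. We use the standard identities
\[
\rho_B=\frac{\EE[G|B]}{\sqrt\tau},\qquad
\EE\langle\rho_B,B\rangle=2n,\qquad
\frac{\partial h(U_\beta)}{\partial\beta}=\EE\langle\rho_{U_\beta},\partial_\beta U_\beta\rangle,
\]
together with $\rho_{A+B}=\EE[\rho_B|A+B]$ for $A$ independent of $B$.

Let $\xi=\rho_B-B/(d\beta)$. Substitute $V=(B-\sqrt\tau\,G)/\beta$ into $\partial_\beta B=V+\tau'G/(2\sqrt\tau)$. Since $\tau'/2-\tau/\beta=-d/2$,
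\begin{equation}\label{eq:vel}
\EE[\partial_\beta B\,|B]=\frac B\beta-\frac d2\rho_B=\frac d2\rho_B-d\xi .
\end{equation}
Differentiating $n\Delta=-h(B)+n\log(2\pi d\beta)+\EE\|B\|^2/(2d\beta)$ with the help of \eqref{eq:vel}, we find
\[
n\Delta'=\frac d2\EE\|\rho_B\|^2-\frac{2n}\beta+\frac{\EE\|B\|^2}{2d\beta^2}=\frac d2\EE\|\xi\|^2 .
\]

(a) For $F=T+B$, \eqref{eq:vel} gives
\begin{equation}\label{eq:dF}
\frac{\partial h(F)}{\partial\beta}=\frac d2\EE\|\rho_F\|^2-d\,\EE\langle\rho_F,\xi\rangle .
\end{equation}
Hence the derivative of $h(F)+n\Delta$ is $\frac d2\EE\|\rho_F-\xi\|^2\ge0$.

(b) Fix $\beta_1\in(0,1)$, and let $F=T+B_\beta+W_{2D(\beta_1-\beta)}$ for $0<\beta\le\beta_1$. By de Bruijn's identity, the extra noise adds $-d\,\EE\|\rho_F\|^2$ to \eqref{eq:dF}. Hence the derivative of $h(F)-n\Delta$ is $-\frac d2\EE\|\rho_F+\xi\|^2\le0$. Since $\Delta\ge0$,
\[
h(T+B_{\beta_1})-n\Delta(\beta_1)\le\lim_{\beta\downarrow0}h(F)=h(T+W_{2D\beta_1}).
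\]

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

\subsection{Input Distribution}

Fix $\varepsilon>0$ and let $\Lambda=\varepsilon\ZZ[i]$. Let $\mu(v)\propto e^{-|v|^2/D'}$ be the distribution on $\Lambda$ with $D'$ chosen so that $\EE|v|^2=D$. The second moment increases with $D'$, and for fixed $D'$ it tends to $D'$ as $\varepsilon\to0$. Thus $D'\to D$. By Poisson summation, the entropy of $\mu$ is
\[
H=\log\frac{\pi D'\Theta}{\varepsilon^2}+\frac D{D'}\ge\log\frac{\pi eD\Theta}{\varepsilon^2},\qquad
\Theta=\sum_{k\in\ZZ[i]}e^{-\pi^2D'|k|^2/\varepsilon^2}\ge1 .
\]
Let $\nu$ be the density of $\theta v+z$ modulo $\Lambda$, where $v\sim\mu$ and $z\sim\mathcal{CN}(0,1)$. Its entropy is $\log\varepsilon^2-\Gamma$, where $\Gamma$ is its relative entropy with respect to the uniform law. Bounding $\Gamma$ by the $\chi^2$-divergence and using Parseval's identity,
\begin{equation}\label{eq:Gamma}
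\Gamma\le\sum_{k\in\ZZ[i]\setminus\{0\}}e^{-2\pi^2|k|^2/\varepsilon^2}\,
\big|\EE\,e^{2\pi i\operatorname{Re}(\bar k\theta v)/\varepsilon}\big|^2 .
\end{equation}
Define
\[
t_1=\log\frac{\pi e\big(\sqrt{D/s}+\varepsilon\big)^2}{\varepsilon^2},\qquad
t_2=\frac12\Big(H+\log\frac{\pi e}{\varepsilon^2}+\Gamma\Big).
\]
We show below that $C_K\ge H-\max\{t_1,t_2\}$. It follows that
\begin{equation}\label{eq:ach}
C_K\ge\min\Big\{\log\frac D{(\sqrt{D/s}+\varepsilon)^2},\ \frac12\big(\log D+\log\Theta-\Gamma\big)\Big\}.
\end{equation}
Letting $\varepsilon\to0$ gives $C_K\ge R^*$.

Now let $g=2$ and $D<4$. Then $s=1+D/4>\sqrt D$, so the first term of \eqref{eq:ach} exceeds $R^*=\frac12\log D$ for small $\varepsilon$. For $k\notin2\ZZ[i]$, Poisson summation shows that the expectation in \eqref{eq:Gamma} is $O(e^{-\pi^2D'/(4\varepsilon^2)})$. Therefore, for small $\varepsilon$,
\[
\Gamma=O\big(e^{-\pi^2(2+D'/2)/\varepsilon^2}+e^{-8\pi^2/\varepsilon^2}\big),\qquad
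\log\Theta\ge e^{-\pi^2D'/\varepsilon^2}.
\]
Since $D'\to D<4$, we have $\log\Theta>\Gamma$ for small $\varepsilon$. Then the second term also exceeds $R^*$, and neither term depends on $K$.

\subsection{Code and Error Analysis}

Fix $t>\max\{t_1,t_2\}$ and a prime $N\in[e^{nt},2e^{nt}]$. Let $\chi:\Lambda^n\to\ZZ/N\ZZ$ be a uniformly random group homomorphism. In this appendix the vectors $V_k=gX_k^n$ are drawn independently from $\mu^{\otimes n}$. They remain independent given
\[
Q=(\chi,\chi(V_1),\dots,\chi(V_K)).
\]
Regard a block as one channel use and $Q$ as a time-sharing variable. Coded time sharing with interference treated as noise \cite{ElG11} then gives
\[
nC_K\ge I(V;Y|Q)\ge nH-\log N-H(V|Y,Q).
\]
Here $V=V_1$, $T=\sum_{k\ne1}V_k$ and $Y=\theta V+T+Z$.

It suffices to recover $V$ from $(Y,Q)$ with error probability $P_e\to0$. Indeed, Fano's argument and the Cauchy--Schwarz inequality applied to $-\log\mu^{\otimes n}(V)$ then give $H(V|Y,Q)\le\log2+O(n\sqrt{P_e})$.

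Fix a small $\eta>0$. With probability tending to one,
\[
\Big|\frac{\|V\|^2}{nD}-1\Big|\le\eta,\qquad
\Big|\frac{\|Z\|^2}n-1\Big|\le\eta,\qquad
|\langle V,Z\rangle|\le\eta n\sqrt D,
\]
and $\nu^{\otimes n}(Y\bmod\Lambda^n)\le e^{-n(\log\varepsilon^2-\Gamma-\eta)}$. We condition on such $(V,T,Z)$, which are independent of $\chi$.

Call $(v,u)\in\Lambda^n\times\Lambda^n$ a \emph{candidate} if $\|v\|^2\le nD(1+\eta)$ and $\|Y-\theta v-u\|^2\le n(1+\eta)$. The decoder looks for a candidate with $\chi(v)=\chi(V)$ and $\chi(u)=\chi(T)$. The true pair passes this test. Write any candidate with $v\ne V$ as $(V+\lambda,T+\lambda')$. Both $\lambda\ne0$ and $\lambda'$ have norm $O(\sqrt n)$.

\emph{Case 1: $\lambda$ and $\lambda'$ are linearly independent over $\mathbb R$.} In integer coordinates they have a nonzero $2\times2$ minor of size $O(n)<N$. So the candidate passes with probability $N^{-2}$. Each candidate contributes at least $e^{-n(H+\log\pi e+O(\eta))}$ to
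\[
\nu^{\otimes n}(Y\bmod\Lambda^n)=\sum_{v,u\in\Lambda^n}\mu^{\otimes n}(v)\,\pi^{-n}e^{-\|Y-\theta v-u\|^2}.
\]
Hence there are at most $e^{n(2t_2+O(\eta))}$ candidates.

\emph{Case 2: they are dependent.} Then $(\lambda,\lambda')=(aw,bw)$ for a primitive vector $w\in\Lambda^n$ and one of $O(n)$ integer pairs $(a,b)$ with $a\ge1$. Since $\lambda$ is nonzero modulo $N$, the candidate passes with probability at most $N^{-1}$. Put $\omega=a\theta+b$ and $s'=a^2+|\omega|^2D\ge s$. Completing the square, with a center $w_0$ that does not depend on $w$, gives
\[
2n(1+\eta)\ge\frac{\|V+aw\|^2}D+\|Z-\omega w\|^2
=\frac{s'}D\|w-w_0\|^2+\frac{\|\omega V+aZ\|^2}{s'} .
\]
The last term is at least $n(1-2\eta)$. Thus $\|w-w_0\|^2\le n(1+4\eta)D/s$. A ball of radius $x\sqrt n$ in $\CC^n$ contains at most $(\pi e(x+\varepsilon)^2/\varepsilon^2)^n$ points of $\Lambda^n$, by comparison of volumes. So this case has at most $O(n)\,e^{n(t_1+O(\eta))}$ candidates.

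For $\eta$ small enough, the union bound over both cases gives $P_e\to0$. Hence $C_K\ge H-t$, which completes the proof.

\end{document}
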